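# Homotopy braces formality by transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willwacher proved that the formality morphisms of Kontsevich and Shoikhet extend, with integral formulas, to homotopy morphisms for all Kontsevich–Soibelman operations on Hochschild cochains and chains. We give a short proof. Chains on configuration spaces of the half-plane and the disc form Hochschild complexes. These are quasi-isomorphic to chains on configuration spaces of the plane and the cylinder. One induction then produces the structures and the morphisms together, and meets no obstructions. We deduce the extension to a homotopy Gerstenhaber morphism and the comparison with Tamarkin's morphism.

## 1. Introduction

We work over $\mathbb R$, with homological grading and the Koszul sign rule. Let $A$ be the algebra of smooth, polynomial or formal functions on $\mathbb R^N$. Write $T_{\rm poly}$ for polyvector fields, $\Omega$ for differential forms, $D_{\rm poly}$ for normalized polydifferential Hochschild cochains, and $CC_\bullet$ for normalized (continuous) Hochschild chains.

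The two-coloured Kontsevich–Soibelman operad $\mathsf{KS}$ acts on $(D_{\rm poly},CC_\bullet)$. Its algebra part is the braces operad $\mathsf{Br}$. Let $\mathsf{KS}_\infty$ and $\mathsf{Br}_\infty$ be their bar–cobar resolutions. The main theorem of [W] is the following.

**Theorem A** ([W, Theorems 4 and 5]). *There exist a $\mathsf{KS}_\infty$-structure on $(T_{\rm poly},\Omega)$, a $\mathsf{Br}_\infty$-quasi-isomorphism $f:T_{\rm poly}\rightsquigarrow D_{\rm poly}$, and an $\infty$-quasi-isomorphism $g:f^*CC_\bullet\rightsquigarrow\Omega$ of $\mathsf{KS}_\infty$-modules over $T_{\rm poly}$, with these properties.*

*(a) Every component has the form $\sum_\Gamma\big(\int_c\omega_\Gamma\big)B_\Gamma$. Here $\omega_\Gamma$ and $B_\Gamma$ are the product of angle forms and the polydifferential operator of a graph $\Gamma$, and $c$ is a chain in a compactified configuration space. The chains are independent of $A$ and are specified up to contractible choice.*

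*(b) The induced calculus structure on $(T_{\rm poly},\Omega)$ is the standard one.*

*(c) The $L_\infty$ part of the structure is the standard Lie algebra and module. The $L_\infty$ parts of $f$ and $g$ are the morphisms of Kontsevich [K1] and Shoikhet [Sh].*

We also derive the other two theorems in the introduction of [W].

**Theorem B** ([W, Theorems 1 and 3]). *There is a quasi-isomorphism $\mathsf{Ger}_\infty\to\mathsf{Br}$ for which Kontsevich's morphism extends to a $\mathsf{Ger}_\infty$-morphism from the standard Gerstenhaber algebra $T_{\rm poly}$ to $D_{\rm poly}$. For polynomial $A$, Kontsevich's morphism is homotopic to Tamarkin's, when the latter is constructed from the formality of the little discs operad with the Alekseev–Torossian associator.*

### Previous proofs

Tamarkin [T1] and Dolgushev–Tamarkin–Tsygan [DTT] proved homotopy Gerstenhaber and homotopy calculus formality, without integral formulas.

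Willwacher's proof of Theorem A first constructs strict actions of $\mathsf{Br}$ and $\mathsf{KS}$ on chains of configurations with the fewest possible boundary points, using fibrewise chains [W, Appendices A, B]. It then chooses the chains $c$ inside four families of subsets of configuration spaces. For Hochschild chains these subsets are not contractible, so their homotopy types and the resulting obstructions must be computed [W, §6].

The shortest proof I know for cochains is due to Campos and Willwacher [CW]; see also [C]. It replaces the subsets by a theorem on operadic torsors, proved with a cofibrant resolution and endomorphism operads. It still needs the strict action, and it needs the homology of $\mathsf{Br}$.

### What is new

The theorems are Willwacher's. The contribution here is a proof of Theorem A with two changes.

1. We allow any number of boundary points. The action of $\mathsf{KS}$ is then the ordinary Hochschild action, and the extra points contribute an acyclic complex (Proposition 3).
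2. We solve for the structure and the morphism simultaneously. The error at each step is then a cycle in an acyclic mapping cone (Lemma 1).

The proof of Theorem A thus uses no fibrewise chains, special subsets, obstruction computations or torsor theorem. It uses neither Deligne's conjecture nor the homology of $\mathsf{Br}$, $\mathsf{KS}$ or the configuration spaces. Chains and cochains are treated by the same argument.

The spaces and Feynman rules come from [K1, Sh, V, KS2, W]. Unnormalized versions of our complexes occur as auxiliary objects in [W], and Lemma 4 adapts a dimension argument from there. The bimodule viewpoint is that of [CW], and the induction is an operadic form of Kadeishvili's [Ka]. Dolgushev [D] used a different transfer, starting from a solution of Deligne's conjecture, to obtain a formality morphism.

### Standard facts used for Theorem A

**The operad $\mathsf{KS}$** [KS2, §11]. It is augmented, lies in degrees $\ge0$, and has no nullary operations. It acts on the normalized Hochschild cochains and chains of every strictly unital $A_\infty$-algebra. In each Hochschild arity, an operation is a universal finite signed sum. Each term permutes the arguments cyclically and substitutes arguments, input cochains, products $\mu_k$ and units into one another.

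**Semialgebraic chains** [HLTV, §3 and §7]. On compact semialgebraic sets and continuous semialgebraic maps, they form a lax symmetric monoidal functor $C_*$ computing singular homology. A chain is a current, given by a linear combination of oriented simplices of a semialgebraic triangulation. In particular $C_k(X)=0$ for $k>\dim X$, and oriented manifolds have fundamental chains.

**Hochschild–Kostant–Rosenberg (HKR).** The maps $T_{\rm poly}\to D_{\rm poly}$ and $CC_\bullet\to\Omega$ are quasi-isomorphisms. They identify the calculus on Hochschild (co)homology with the standard one.

**Kontsevich's vanishing lemma** [K1, §6.6]. For $m\ge3$, every product of $2m-3$ forms $d\arg(z_i-z_j)$ has integral zero over the configurations of $m$ points in $\mathbb C$ modulo translations and positive dilations.

We also use the compactified configuration spaces, recalled in §3.

## 2. The transfer lemma

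Let $\mathcal C$ be a coaugmented dg cooperad without nullary operations, whose coaugmentation coideal lies in positive degrees. The main example is the bar construction of $\mathsf{Br}$ or $\mathsf{KS}$, so we speak of elements of $\mathcal C$ as trees.

For equivariant maps from $\mathcal C$ to spaces of operations, we use the convolution notation of [LV, §6.4, §10.2]:

- $\partial\varphi=d\varphi-(-1)^{|\varphi|}\varphi d$.
- $\varphi\star\psi$ cuts off one subtree, applies $\varphi$ to the root part and $\psi$ to the subtree, and composes.
- For $f$ of degree $0$, $\varphi\circledcirc f$ takes the full decomposition, applies $\varphi$ to the root part and $f$ to all other parts, and composes.
- $\varphi\circledcirc(f;\psi)$ is the sum of such terms with exactly one $f$ replaced by $\psi$.

Trivial parts are allowed in all decompositions. A *twisting morphism* $\beta$ has degree $-1$, vanishes on $\mathrm{id}$, and satisfies
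$$\partial\beta+\beta\star\beta=0.\tag{1}$$
It is the same as an operad map out of the cobar construction of $\mathcal C$.

Let $\alpha:\mathcal C\to P$ and $\beta:\mathcal C\to Q$ be twisting morphisms, and let $M$ be an operadic $P$–$Q$-bimodule, all in arities $\ge1$. An *$\infty$-morphism* from $\beta$ to $\alpha$ is a map $f:\mathcal C\to M$ of degree $0$ with
$$\partial f-f\star\beta+\alpha\circledcirc f=0.\tag{2}$$
For $Q=\mathrm{End}_V$, a $P$-algebra $X$ and $M(m)=\mathrm{Hom}(V^{\otimes m},X)$, this is the usual definition.

In the two-coloured case, $\mathcal C$ also has a module part $\mathcal C'$, and $\alpha$ acts on a pair $(X,Y)$. We keep $\star$ and $\circledcirc$ for cuts at edges of the algebra colour. Cutting an edge of the module colour gives an associative product $*$. By (1),
$$\partial_\beta\varphi=\partial\varphi-(-1)^{|\varphi|}\varphi\star\beta$$
is a differential and a derivation of $*$. The pulled-back module $f^*Y$ has structure map $a=\alpha|_{\mathcal C'}\circledcirc f$, which satisfies $\partial_\beta a+a*a=0$.

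A module structure on a complex $W$ and an $\infty$-morphism $f^*Y\rightsquigarrow W$ are maps
$$b:\mathcal C'(m)\to\mathrm{Hom}(V^{\otimes m}\otimes W,W),\qquad g:\mathcal C'(m)\to\mathrm{Hom}(V^{\otimes m}\otimes Y,W)$$
of degrees $-1$ and $0$, with $b(\mathrm{id})=0$, such that
$$\partial_\beta b+b*b=0,\tag{3}$$
$$\partial_\beta g+b*g-g*a=0.\tag{4}$$
When $\alpha:\mathrm{Bar}(\mathsf{KS})\to\mathsf{KS}$ is the canonical twisting morphism, equations (1)–(4) define the data in Theorem A. They are the relations of the four-coloured operad $\mathsf{homKS}$ of [W].

**Lemma 1.** *Let $u\in M(1)$ be a cycle of degree $0$, and require $f(\mathrm{id})=u$.*

*(i) If $q\mapsto u\circ q$ is a quasi-isomorphism $Q\to M$, then for every twisting morphism $\alpha$ there is a solution $(\beta,f)$ of (1) and (2).*

*(ii) If $p\mapsto p(u,\dots,u)$ is a quasi-isomorphism $P\to M$, then for every twisting morphism $\beta$ there are a twisting morphism $\alpha$ and a solution $f$ of (2).*

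*(iii) In the two-coloured case, fix $\alpha$ and a solution $(\beta,f)$. Let $Q'$ and $M'$ be subcomplexes of the targets of $b$ and $g$, stable under permutations and under the compositions occurring in (3) and (4). Let $v\in M'(0)$ be a cycle of degree $0$. If $q\mapsto q\circ v$ is a quasi-isomorphism $Q'\to M'$, then (3) and (4) have a solution in $Q'$ and $M'$ with $g(\mathrm{id})=v$.*

*In each case, any solution on a coaugmented dg subcooperad extends to $\mathcal C$, and the space of extensions is contractible. In particular, any two solutions of (i) give homotopic operad maps.*

Here an $r$-simplex in the space of solutions is a solution with coefficients in polynomial differential forms on $\Delta^r$.

*Proof.* For arbitrary values of the unknowns, put $R_\alpha=\partial\alpha+\alpha\star\alpha$ and $R_\beta=\partial\beta+\beta\star\beta$, and let $S_f$ be the left side of (2). Associativity and coassociativity give
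$$(\varphi\star\beta)\star\beta=\varphi\star(\beta\star\beta),$$
$$(\alpha\circledcirc f)\star\beta=\alpha\circledcirc(f;f\star\beta),\qquad(\alpha\star\alpha)\circledcirc f=\alpha\circledcirc(f;\alpha\circledcirc f).$$
In the first identity, parallel insertions cancel because $\beta$ is odd. Differentiating the errors and using these identities, we get
$$\partial R_\beta=R_\beta\star\beta-\beta\star R_\beta,$$
$$\partial S_f=R_\alpha\circledcirc f-f\star R_\beta-S_f\star\beta-\alpha\circledcirc(f;S_f).$$
The first formula also holds for $\alpha$. Similarly, the left sides $R_b$ and $S_g$ of (3) and (4) satisfy
$$\partial_\beta R_b=R_b*b-b*R_b,\qquad\partial_\beta S_g=R_b*g-b*S_g-S_g*a.$$

We treat the three cases together, with this notation:

| case | unknowns | $(R,S)$ | $j(q)$ |
|---|---|---|---|
| (i) | $(\beta,f)$ | $(R_\beta,S_f)$ | $-u\circ q$ |
| (ii) | $(\alpha,f)$ | $(R_\alpha,S_f)$ | $q(u,\dots,u)$ |
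| (iii) | $(b,g)$ | $(R_b,S_g)$ | $q\circ v$ |

The cone of $j$, with differential $\mathbf d(q,x)=(-dq,\,dx+jq)$, is acyclic. Choose $h$ with $\mathbf dh+h\mathbf d=1$, and average it over the symmetric groups.

The errors vanish in degree $0$, because $u$ and $v$ are cycles. Suppose they vanish in degrees $<k$, and give the unknowns provisional equivariant values in degree $k$. Evaluate the differentiated errors on an element $o$ of degree $k$. In a nontrivial decomposition of $o$, every part has degree $<k$. Also $\alpha,\beta,a,b$ vanish on identities. All that remains is
$$dR(o)=0,\qquad dS(o)=jR(o).$$
So $(-R(o),S(o))$ is a cycle in the cone.

Adding $(q,x)$ to the values of the unknowns at $o$ changes this cycle by $\mathbf d(q,x)$, and changes nothing in lower degrees. Hence the correction
$$(q,x)=h\big(R(o),-S(o)\big)\tag{5}$$
removes the error in degree $k$. This proves existence.

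To extend a solution from a subcooperad, choose provisional values extending it. The error, and hence the correction, vanishes on the subcooperad.

Finally, polynomial forms on $\partial\Delta^r$ extend to $\Delta^r$, and $h\otimes1$ commutes with restriction. The same argument therefore extends any solution over $\partial\Delta^r$ to $\Delta^r$. This is contractibility. ∎

## 3. Configuration spaces and Feynman rules

Consider the following spaces of distinct labelled points. The last column assigns to each a type of operation on three colours $V,E,W$.

| space | configurations | modulo | type |
|---|---|---|---|
| $\mathsf F(m)$ | $m\ge1$ points in $\mathbb C$ | translations, positive dilations | $V^{\otimes m}\to V$ |
| $\mathsf H(m,n)$ | $m$ points in the upper half-plane, $q_1<\dots<q_n$ in $\mathbb R$ | real translations, positive dilations | $V^{\otimes m}\otimes E^{\otimes n}\to E$ |
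| $\mathsf Z(m)$ | $m$ points in $\mathbb C^\times$, a direction $\zeta\in S^1$ at infinity | positive dilations | $V^{\otimes m}\otimes W\to W$ |
| $\mathsf D(m,n)$ | $m$ points in the punctured unit disc, $q_0,\dots,q_n$ counterclockwise on its boundary | nothing | $V^{\otimes m}\otimes E^{\otimes(n+1)}\to W$ |

The spaces $\mathsf F(1)$, $\mathsf H(0,0)$ and $\mathsf H(0,1)$ are points.

From now on these symbols denote the Fulton–MacPherson compactifications [K1, §5], [Sh, §2.2.1]. They are compact, connected, orientable semialgebraic manifolds with corners. Their interiors are the spaces in the table, and their points are trees of nested configurations.

Concretely, $\mathsf Z(m)=\mathsf F(m+1)\times S^1$. Let $z^*$ denote reflection in the boundary line or circle. Then $\mathsf H$ and $\mathsf D$ are the closures, in spaces $\mathsf F$, of the doubled configurations $(z,z^*,q)$, with the centre added for $\mathsf D$. In particular, relabelling points, forgetting points, and the angles defined below are continuous semialgebraic maps.

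Grafting trees gives the usual semialgebraic gluing maps. On interiors they are the limits, as $\varepsilon\to0$, of the following rules.

- At an interior or boundary point $z_p$, insert a configuration $w$ from $\mathsf F$ or $\mathsf H$ respectively. Use $z_p+\varepsilon w$ in the plane and half-plane. Use $z_p\frac{1+i\varepsilon w}{1-i\varepsilon w}$ in $\mathbb C^\times$ and the disc. Inserting $\mathsf H(0,0)$ forgets the point.
- Compose $(z,\zeta)\in\mathsf Z$ with $z'$ from $\mathsf Z$ or $\mathsf D$ by taking $\varepsilon z\cup\zeta z'$. The rotation by $\zeta$ also applies to the direction or boundary points of $z'$.

Each rule preserves the distinguished direction, which is upwards in $\mathsf F,\mathsf H$ and towards $0$ in $\mathsf Z,\mathsf D$. Hence grafting is associative. Allowing all labellings of boundary points, and discs without boundary points, we obtain a three-coloured operad. Let $\mathcal S$ be its operad of semialgebraic chains.

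Let $\mathsf Z^0\subset\mathsf Z$ and $\mathsf D^0\subset\mathsf D$ be the loci $\zeta=1$ and $q_0=1$. These are Shoikhet's spaces, and $\mathsf Z\cong\mathsf Z^0\times S^1$, $\mathsf D\cong\mathsf D^0\times S^1$.

The codimension one faces of $\mathsf F,\mathsf H,\mathsf Z^0,\mathsf D^0$ are products of two spaces of these four kinds. There is one face for each way of gluing two pieces, excluding identity operations and $\mathsf H(0,0)$ [K1, §5.2], [Sh, §2.2.1].

### Feynman rules

Write $T_{\rm poly}=A[\xi_1,\dots,\xi_N]$ with $\xi_k$ odd, and regard $\Omega$ as its $A$-linear dual.

The *sources* of a configuration are its interior points and, in $\mathsf Z$ and $\mathsf D$, the point $\mathrm{out}=0$. The *targets* are its interior and boundary points and, in $\mathsf Z$, the point $\mathrm{in}=\infty$. For an interior point $s$ and a target $t\ne s,\mathrm{in}$, put
$$\theta_{st}=\arg\frac{z_t-z_s}{i}\ \text{ on }\mathsf F,\qquad\arg\frac{z_t-z_s}{z_t-z_s^*}\ \text{ on }\mathsf H,\mathsf D,\qquad\arg\frac{z_t-z_s}{-z_s}\ \text{ on }\mathsf Z.$$
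The remaining angles are
$$\theta_{s,\rm in}=\arg(-\zeta/z_s),\qquad\theta_{{\rm out},t}=\arg z_t,\qquad\theta_{\rm out,in}=\arg\zeta.$$

Place polyvector fields at the interior points, functions at the boundary points, a form at $\mathrm{in}$, and a test polyvector field $\eta$ at $\mathrm{out}$. On the tensor product of these inputs define
$$\Theta=\sum_{s\ne t}\frac{d\theta_{st}}{2\pi}\sum_{k=1}^N\partial_{\xi_k}^{(s)}\partial_{x_k}^{(t)}.$$
Its summands are even and commute.

Let $\mathrm{mult}$ multiply all polyvector fields and functions. For $\mathsf H$ and $\mathsf D$ it then sets $\xi=0$. For $\mathsf Z$ it pairs the product with the form. A chain $c$ acts by
$$\Phi(c)=\int_c\mathrm{mult}\circ e^\Theta.\tag{6}$$
For $\mathsf Z$ and $\mathsf D$ the result is $A$-linear in $\eta$, so it is a differential form. Expanding the exponential gives a finite sum $\sum_\Gamma(\int_c\omega_\Gamma)B_\Gamma$ over graphs with edges from sources to targets.

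**Proposition 2.** *Formula (6) makes $(T_{\rm poly},A,\Omega)$ an $\mathcal S$-algebra.*

*Proof.* Each $\omega_\Gamma$ comes from a closed form on a torus through a continuous semialgebraic map. So the integrals exist and vanish on boundaries. Equivariance and the unit axioms are clear. By Fubini's theorem, it remains to compare integrands under gluing.

Suppose a configuration is inserted at $p$. Angles between inserted points are those of the inserted configuration. Every other angle is computed in the outer configuration, with inserted points replaced by $p$. The one exception occurs when $p$ is on the boundary and only the source is inserted. Then $z_s=z_s^*$ in the limit, and the angle is $0$.

Next suppose $z\in\mathsf Z$ is composed with $z'$. Angles within either piece are unchanged, and angles from $z'$ to $z$ are $0$. For a source $s$ of $z$ and a target $t$ of $z'$,
$$\theta_{st}=\theta_{s,\rm in}(z)+\theta_{{\rm out},t}(z').$$

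In all cases $\Theta$ pulls back to $\Theta_1+\Theta_2$. Here $\Theta_i$ is the form of the $i$-th piece, with each derivative at a point consumed by the gluing replaced by the sum of the corresponding derivatives in the other piece. By the Leibniz rule, $\mathrm{mult}\circ e^{\Theta_1}e^{\Theta_2}$ is the composite of the two integrands. ∎

## 4. Two quasi-isomorphisms

Let $(V,E,W)$ be any $\mathcal S$-algebra. The spaces $\mathsf H(0,n)$, $n\ge2$, are Stasheff's associahedra. With the standard orientations, their fundamental chains $\mu_n$ make $E$ an $A_\infty$-algebra.

The point $\mathsf H(0,0)$ is a strict unit. Indeed, forgetting a point sends $\mu_2$ to the identity, and kills $\mu_n$ for $n\ge3$ by dimension. So $\mathsf{KS}$ acts on the normalized Hochschild complexes $(CC^\bullet(E),CC_\bullet(E))$. In Proposition 2, this $A_\infty$-algebra is $A$ with its usual product.

For $1\le r\le n$, let $\sigma_r$ forget the point $q_r$ in $\mathsf H(m,n)$ or $\mathsf D(m,n)$. Write $\overline C_*$ for the chains killed by all $\sigma_r$. Put
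$$Q(m)=C_*(\mathsf F(m)),\qquad M(m)=\prod_{n\ge0}\overline C_{*+n}(\mathsf H(m,n))\qquad(m\ge1),$$
$$Q'(m)=C_*(\mathsf Z(m)),\qquad M'(m)=\prod_{n\ge0}\overline C_{*+n}(\mathsf D(m,n))\qquad(m\ge0).$$
Since $\sigma_r$ inserts the unit, elements of $M(m)$ and $M'(m)$ define maps
$$V^{\otimes m}\to CC^\bullet(E),\qquad V^{\otimes m}\otimes CC_\bullet(E)\to W.$$

Take $(V,E,W)$ free on countably many generators of each colour, so that $\mathcal S$ acts faithfully. Then $M$ and $M'$ consist exactly of the maps whose components in all Hochschild arities are operations of $\mathcal S$.

The Hochschild differentials and the operations of $\mathsf{KS}$ only permute and substitute. Therefore $Q,M,Q',M'$ are subcomplexes of the corresponding Hom complexes, closed under all compositions in (1)–(4). In particular, $M$ is a $\mathsf{Br}$–$Q$-bimodule. All relations are inherited from the Hom complexes. A solution of (1)–(4) in these subcomplexes is a system of identities in $\mathcal S$, so it gives a solution for every $\mathcal S$-algebra.

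Define $Q'^0\subset Q'$ and $M'^0\subset M'$ using $\mathsf Z^0$ and $\mathsf D^0$. The Hochschild boundary and the Lie derivative keep the zeroth argument inside the zeroth tensor factor. Hence $Q'^0$ and $M'^0$ are subcomplexes, closed under the compositions in the $L_\infty$ part of (3) and (4).

**Proposition 3.** *There are cycles $u\in M(1)$ and $v\in M'^0(0)$ of degree $0$ whose components with $n=0$ are the points $\mathsf H(1,0)$ and $\mathsf D^0(0,0)$. The maps*
$$u\circ-:Q\to M,\qquad-\circ v:Q'\to M',\qquad-\circ v:Q'^0\to M'^0$$
*are quasi-isomorphisms.*

*Proof.* Fix $m$, and let $(X_n,X)$ be one of
$$(\mathsf H(m,n),\mathsf F(m)),\qquad(\mathsf D(m,n),\mathsf Z(m)),\qquad(\mathsf D^0(m,n),\mathsf Z^0(m)).$$
Let $\pi:X_n\to X$ forget the boundary and its points, retaining $\zeta=q_0$ in the disc cases.

On interiors, $\pi$ is a fibre bundle whose fibre is an open cell. The fibre records the position of the boundary line or circle and of the ordered points $q_1,\dots,q_n$ on it. A manifold with corners is homotopy equivalent to its interior, so $\pi$ is a homotopy equivalence. Since $\pi\sigma_r=\pi$, so is each $\sigma_r$.

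*We claim that $\overline C_*(X_n)$ is acyclic for $n\ge1$.* Define $\delta_r:X_{n-1}\to X_n$ by gluing $\mathsf H(0,2)$ so as to create a new $r$-th boundary point. For $r<n$, place it immediately before the old $q_r$. For $r=n$, place it immediately before $q_0$ in the disc, or infinitely far to the right in the half-plane. Then
$$\sigma_r\delta_r=1,\qquad\sigma_i\delta_r=\delta_{r-1}\sigma_i,\qquad\sigma_i\sigma_r=\sigma_{r-1}\sigma_i\qquad(i<r).$$

Let $K^r=\ker\sigma_1\cap\dots\cap\ker\sigma_r\subset C_*(X_n)$. The complex $K^1$ is the kernel of a surjective quasi-isomorphism, so it is acyclic. By the displayed identities, $1-\delta_r\sigma_r$ retracts $K^{r-1}$ onto $K^r$. Hence $K^n=\overline C_*(X_n)$ is acyclic, as claimed.

The differential on $\prod_n\overline C_{*+n}(X_n)$ is the chain boundary, up to sign, plus terms that increase $n$. If a cycle has its first nonzero component in position $n\ge1$, the claim lets us remove that component by subtracting the differential of an element in position $n$. Repeating this converges in the product. Thus the projection
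$$\prod_n\overline C_{*+n}(X_n)\longrightarrow C_*(X_0)$$
is a surjective quasi-isomorphism. In particular, $u$ and $v$ exist.

The composite of $u\circ-$ or $-\circ v$ with this projection is induced by a gluing map $X\to X_0$. That map is a section of $\pi$, hence a homotopy equivalence. ∎

## 5. Proof of Theorem A

The Gerstenhaber bracket and the Lie derivative define a map to $\mathsf{KS}$ from the operad of a shifted Lie algebra with a module. Its Koszul dual is a subcooperad $\mathcal L\subset\mathrm{Bar}(\mathsf{KS})$. A basis consists of algebra elements $\ell_m$ of degree $2m-2$, for $m\ge1$, and module elements $\ell'_m$ of degree $2m$, for $m\ge0$. The *$L_\infty$ part* of a solution is its restriction to $\mathcal L$.

By Proposition 3 and Lemma 1(i), (iii), equations (1)–(4) have a solution on $\mathcal L$ with values in $Q,M,Q'^0,M'^0$. By the same two results, it extends to $\mathrm{Bar}(\mathsf{KS})$ with values in $Q,M,Q',M'$.

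Apply Proposition 2. All resulting operators are polydifferential. So $f$ takes values in $D_{\rm poly}$, and $g$ and its identities extend to continuous Hochschild chains. This constructs the structure and the morphisms and proves (a). It remains to identify them.

**Lemma 4.** *The chains $\beta(\ell_m)$, $f(\ell_m)_n$, $b(\ell'_m)$ and $g(\ell'_m)_n$ are fundamental chains of $\mathsf F(m)$, $\mathsf H(m,n)$, $\mathsf Z^0(m)$ and $\mathsf D^0(m,n)$, apart from $\beta(\ell_1)=b(\ell'_0)=0$. Their orientations are uniquely determined by (1)–(4).*

*Proof.* The chains have dimensions $2m-3$, $2m+n-2$, $2m-1$ and $2m+n$. These are the dimensions of the four manifolds.

Count $\mu_n$ as the component of $f$ with $m=0$. On $\mathcal L$, equations (1)–(4) then read
$$d\beta=\sum\pm\beta\circ\beta,\qquad df=\sum\pm f\circ\beta+\sum\pm f\circ f,$$
$$db=\sum\pm b\circ\beta+\sum\pm b\circ b,\qquad dg=\sum\pm g\circ\beta+\sum\pm b\circ g+\sum\pm g\circ f,$$
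where $d$ is the boundary of chains. The terms $f\circ f$ come from the Hochschild differential and the Gerstenhaber bracket. The terms $g\circ f$ come from the Hochschild boundary and the Lie derivative. Each way of gluing two pieces occurs once, so there is one term for each codimension one face.

Thus each chain is top-dimensional in a connected manifold $X$ and has boundary supported in $\partial X$. It is therefore a multiple of the fundamental chain. Let $\lambda_X$ be the absolute value of that multiple. Comparing coefficients on a face $X_1\times X_2$ gives
$$\lambda_X=\lambda_{X_1}\lambda_{X_2}.$$

By construction, $\lambda=1$ for $\mathsf H(0,n)$, $\mathsf H(1,0)$ and $\mathsf D^0(0,0)$. Every other $\mathsf H(m,n)$ or $\mathsf D^0(m,n)$ has a face obtained by gluing a lower-dimensional space of the same kind with $\mathsf H(0,2)$ if $n\ge1$, or with $\mathsf H(1,0)$ if $n=0$. By induction, $\lambda=1$ for all of them. The faces
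$$\mathsf H(1,0)\times\mathsf F(m)\subset\mathsf H(m,0),\qquad\mathsf Z^0(m)\times\mathsf D^0(0,0)\subset\mathsf D^0(m,0)$$
give the remaining cases. The same faces determine the orientations. ∎

On the fundamental chains of $\mathsf H$ and $\mathsf D^0$, formula (6) is the definition of the Kontsevich and Shoikhet morphisms. Their signs are fixed by the same requirement as in Lemma 4: the faces in Stokes' formula match the terms of the $L_\infty$ relations ([K1, §6.4], [AMM], [Sh, §2.2]). In particular, $u$ and $v$ act as the HKR maps, so $f$ and $g$ are quasi-isomorphisms.

Let $p$ be a cycle in the augmentation ideal of $\mathsf{KS}$, and let $o_p$ be the one-vertex tree labelled by $p$. According to the colour of $p$, equation (2) or (4) gives
$$df(o_p)=u\circ\beta(o_p)-p(u,\dots,u),\qquad dg(o_p)=v\circ p(u,\dots,u;-)-b(o_p)\circ v.\tag{7}$$
So the induced operations on $(T_{\rm poly},\Omega)$ are those transported from Hochschild (co)homology by the HKR maps. This proves (b).

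Finally, every $d\theta_{st}$ on $\mathsf F(m)$ or $\mathsf Z^0(m)=\mathsf F(m+1)$ is a linear combination of forms $d\arg(z_i-z_j)$. By the vanishing lemma, $\beta(\ell_m)$ acts as zero for $m\ge3$, and $b(\ell'_m)$ acts as zero for $m\ge2$. The binary operations are standard by (b). This completes (c) and the proof of Theorem A. ∎

## 6. Proof of Theorem B

This section concerns only the algebra colour. We keep $\alpha,\beta,f$ and $\mathcal L$ from §5, and identify twisting morphisms with operad maps.

### 6.1. The Gerstenhaber extension

We use two further published results.

- Both $H_*(\mathsf{Br})$ and $H_*(Q)$ are the Gerstenhaber operad, generated by their binary product and bracket classes [KS1, DW], [Co].
- There are quasi-isomorphisms $Q\xrightarrow{K}\mathsf{Graphs}\leftarrow\mathsf{Ger}$ [K2, LaV]. The coefficient of $\Gamma$ in $K(c)$ is the integral of $\omega_\Gamma$ over $c$ and over the positions of the internal vertices of $\Gamma$.

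The operad $\mathsf{Graphs}$ acts on $T_{\rm poly}$ through the operators $B_\Gamma$, with graphs that have internal vertices acting as zero. This action restricts to (6) on $Q$ and to the standard action on $\mathsf{Ger}$.

The map $\beta:\mathsf{Br}_\infty\to Q$ sends the bracket to the fundamental class of $\mathsf F(2)$, by Lemma 4. It sends the product to the class of a point, by the $n=0$ component of (7). So $\beta$ is a quasi-isomorphism. By (7) and Proposition 3, so is
$$\mathsf{Br}\to M,\qquad p\mapsto p(u,\dots,u).$$

Let $\mathcal G\supset\mathcal L$ be the Koszul dual cooperad of $\mathsf{Ger}$, and let $\kappa:\mathcal G\to\mathsf{Ger}\to\mathsf{Graphs}$ be the standard twisting morphism. By the vanishing lemma, $K$ sends the fundamental chain of $\mathsf F(2)$ to the one-edge graph, and that of $\mathsf F(m)$ to zero for $m\ge3$. Hence $K\beta=\kappa$ on $\mathcal L$.

Apply Lemma 1(ii) twice, relative to $\mathcal L$.

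1. The $Q$–$\mathsf{Graphs}$-bimodule $\mathsf{Graphs}$, with its identity element, gives $\tilde\beta:\mathcal G\to Q$ extending $\beta|_{\mathcal L}$. It also gives an $\infty$-morphism $e$ from $\kappa$ to $K\tilde\beta$ whose $L_\infty$ part is the identity.
2. The bimodule $M$ gives $\tilde\alpha:\mathcal G\to\mathsf{Br}$ extending $\alpha|_{\mathcal L}$. It also gives an $\infty$-morphism $\tilde f$ from $\tilde\beta$ to $\tilde\alpha$ extending $f|_{\mathcal L}$.

The composite $\tilde f\circledcirc e$ is a $\mathsf{Ger}_\infty$-morphism from the standard $T_{\rm poly}$ to $(D_{\rm poly},\tilde\alpha)$. Its $L_\infty$ part is Kontsevich's morphism.

To identify $\tilde\alpha$, write $\tilde\alpha=\alpha\rho$, where $\rho:\mathcal G\to\mathrm{Bar}(\mathsf{Br})$ is the associated cooperad map. Both $(\beta\rho,f\rho)$ and $(\tilde\beta,\tilde f)$ solve Lemma 1(i) for $\tilde\alpha$, so $\beta\rho\simeq\tilde\beta$. Both $(\kappa,e)$ and $(K\tilde\beta,\mathrm{id})$ solve it for $K\tilde\beta$, with $\mathsf{Graphs}$ as a bimodule over itself, so $\kappa\simeq K\tilde\beta$.

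Thus $K\beta\rho\simeq\kappa$. This says that $\tilde\alpha$ represents the zigzag of quasi-isomorphisms
$$\mathsf{Ger}_\infty\xrightarrow{\ \kappa\ }\mathsf{Graphs}\xleftarrow{\ K\ }Q\xleftarrow{\ \beta\ }\mathsf{Br}_\infty\xrightarrow{\ \alpha\ }\mathsf{Br}.\tag{8}$$
The first assertion of Theorem B follows.

### 6.2. Identification of $\beta$

In Theorem B, as in [W, §10.1], Tamarkin's construction uses the Kontsevich–Soibelman map $\mathsf{Br}_\infty\to Q$. We recall its definition [KS1, §7].

A basis of $\mathsf{Br}$ consists of *brace trees*: planar rooted trees with labelled vertices for the inputs and unlabelled vertices for the $\mu_k$. A basis element $o$ of $\mathrm{Bar}(\mathsf{Br})(m)$ is a tree whose vertices are decorated by brace trees.

For inputs $i\ne j$, consider the vertex of $o$ where their paths to the root meet. These paths enter two labelled vertices $i',j'$ of its brace tree. Define $U_o\subset\mathsf F(m)$ by these conditions on the directions of $z_i-z_j$:

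- if $i'$ is an ancestor of $j'$, the direction lies in the closed upper semicircle;
- if $i'$ is to the left of $j'$, the direction is $-1$.

A Kontsevich–Soibelman map is an operad map sending each $o$ to a chain in $U_o$, and the product to the class of a point. The sets $U_o$ are contractible [KS1], so such a map is unique up to homotopy.

**Lemma 5.** *The map $\beta$ is homotopic to the Kontsevich–Soibelman map.*

*Proof.* By Lemma 1, it suffices to find one solution of (1) and (2) with $\beta(o)$ supported in $U_o$. As in [W, §6], we also require $f(o)$ to be supported in $\pi^{-1}(U_o)$.

First, Proposition 3 holds with supports in any closed semialgebraic $U\subset\mathsf F(m)$ and its preimages. For an open neighbourhood $O$ of $U$, the map $\pi^{-1}(O)\to O$ is a homotopy equivalence, by the same argument on interiors. By compactness, the sets $\pi^{-1}(O)$ form a neighbourhood basis of $\pi^{-1}(U)$. Both closed sets are subcomplexes of triangulations, so their cohomology is the direct limit over neighbourhoods. Hence $\pi^{-1}(U)\to U$ is a homology equivalence. The rest of that proof applies unchanged, because forgetting boundary points and gluing with $\mu_k$ preserve $\pi$.

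Now run the induction of Lemma 1(i) on basis elements, with provisional values zero. The symmetric groups permute these elements freely up to sign, so we may treat one in each orbit. It suffices to check that every term of the error at $o$ is supported over $U_o$. There are three kinds.

*Terms from $do$.* Differentiation and composition of brace trees preserve "to the left of". They turn "ancestor of" into "ancestor of", "to the left of" or "to the right of". Hence $U_{o'}\subset U_o$ for each $o'$ occurring in $do$.

*Terms $\beta(o')\circ\beta(o'')$ and $f(o')\circ\beta(o'')$.* Gluing sends $U_{o'}\times U_{o''}$ into $U_o$ by definition, and commutes with $\pi$.

*The term $T(f(o_1),\dots,f(o_k))$, where $T$ decorates the root of $o$.* Directions within each $f(o_r)$ are unchanged. If $r$ is an ancestor of $s$ in $T$, then $f(o_s)$ is glued, possibly through other pieces, at a boundary point of $f(o_r)$. It therefore lies weakly below the interior points of $f(o_r)$. If $r$ is to the left of $s$, the two are glued at distinct boundary points of one configuration, in that order. These are exactly the required conditions.

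So the error is a cycle in the acyclic cone with supports over $U_o$, and it can be removed there. ∎

### 6.3. The comparison

Ševera and Willwacher [SW] proved that the formality $\mathsf{Ger}\to\mathsf{Graphs}\leftarrow Q$ is homotopic to Tamarkin's formality of the little discs operad [T2] for the Alekseev–Torossian associator. By (8) and Lemma 5, $\tilde\alpha$ therefore represents the map $\Psi:\mathsf{Ger}_\infty\to\mathsf{Br}$ used in Tamarkin's construction for that associator.

Let $A$ be polynomial. Tamarkin's morphism for $\Psi$ is the $L_\infty$ part of a $\mathsf{Ger}_\infty$-morphism $T_{\rm poly}\rightsquigarrow(D_{\rm poly},\Psi)$ whose linear term is the HKR map. Its homotopy class is independent of the choice of that morphism and depends only on the homotopy class of $\Psi$ ([T1], [DP, §2]). The latter reference uses the full Hochschild complex, which contains $D_{\rm poly}$ as a quasi-isomorphic braces subalgebra.

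The composite $\tilde f\circledcirc e$ is such a $\mathsf{Ger}_\infty$-morphism, and its $L_\infty$ part is Kontsevich's. This proves Theorem B. ∎
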